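\documentclass[aps,prd,nofootinbib,eqsecnum]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\gb}{\bar\gamma}
\newcommand{\bb}{\bar\beta}
\newcommand{\db}{\bar\delta}
\newcommand{\mm}{\mathsf{m}}
\newcommand{\av}[1]{\langle #1\rangle}
\allowdisplaybreaks

\begin{document}
\title{Tensor gravitational waves from compact binaries in scalar-tensor gravity to 2.5 post-Newtonian order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain the tensor waveform of a nonspinning compact binary in massless scalar-tensor gravity through 2.5 post-Newtonian (PN) order beyond the quadrupole formula, for general orbits. It was previously known through 2PN order. The difference between the scalar-tensor and general relativistic source moments is found through relative 2PN order for every multipole, including the mass octupole and current quadrupole needed here. It follows from a Fokker action that is covariant with respect to a weak background wave. We also evaluate the radiation-reaction terms and the couplings between pairs of scalar multipoles that enter at the new order. Explicit modes are given for circular orbits. No parameters appear beyond those in the 2.5PN equations of motion. Two black holes radiate as in general relativity, and the deviation for a black hole and a neutron star is still controlled by one number.
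\end{abstract}
\maketitle

\section{Introduction}

Inspiraling compact binaries allow gravity to be tested where it is both strong and dynamical. To test a specific theory, one needs its waveforms with an accuracy comparable to that reached in general relativity (GR). In GR, the complete waveform has long been known at 2.5 and 3 post-Newtonian (PN) order, for circular \cite{abiq,bfis} and general \cite{mai} orbits.

The most thoroughly studied alternative adds one massless scalar field \cite{def92}. Mirshekari and Will \cite{mw} (hereafter MW) found its equations of motion through 2.5PN order, and Bernard \cite{bernard} reached 3PN order. Lang derived the tensor waveform through 2PN order \cite{lang} and then the scalar waveform \cite{lang3}. Sennett, Marsat, and Buonanno \cite{smb} reduced the tensor waveform to circular-orbit modes. Bernard, Blanchet, and Trestini \cite{bbt} adapted the multipolar post-Minkowskian formalism to these theories and obtained the 1.5PN flux, which Trestini \cite{trestini} averaged over eccentric orbits. Memory and tidal effects are treated in Refs.~\cite{tny,db}. Most recently, Almeida and Khan \cite{ak} used effective field theory to compute the moments needed for the instantaneous tensor flux at 2PN order. To our knowledge, the tensor waveform has remained at the order reached by Lang.

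Here we extend it to 2.5PN order. Three ingredients were missing: the 2PN mass octupole and current quadrupole, the 2.5PN terms of the source quadrupole, and several couplings between scalar multipoles in the radiation zone.

Rather than integrate the near-zone source term by term, we compute its difference from the source of GR with the same Newtonian coupling. Following Goldberger and Ross \cite{gr}, we read the moments from the response of the binary to a weak external wave. The response is encoded in a Fokker action, a tool used for scalar-tensor dynamics by Damour and Esposito-Far\`ese \cite{def96}. Covariance reduces the required difference to line integrals between the bodies and two stationary problems for a single body. All multipole orders can then be treated together.

The outline is as follows. Section \ref{sec:form} defines the theory and the moments. Section \ref{sec:near} derives the near-zone action, and Sec.~\ref{sec:two} converts it into two-body moments. Section \ref{sec:rad} treats the radiation zone and radiation reaction. The waveform is assembled and discussed in Sec.~\ref{sec:res}. The appendices list the GR relations that we use and describe checks.

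We set $c=1$. A capital index $L$ stands for $\ell$ spatial indices, angular brackets on indices denote the symmetric trace-free (STF) part, and a superscript $(n)$ on a moment denotes $n$ time derivatives. As usual, the PN expansion is formal, and the sensitivities of the bodies are constant.

\section{Field equations and multipole moments}
\label{sec:form}

\subsection{Action and parameters}

We use the conformal metric of Ref.~\cite{lang}, whose transverse-traceless (TT) perturbation is the tensor wave seen by a detector. With a suitably normalized scalar $\vartheta$ and Eardley's field-dependent masses \cite{eardley}, the action is
\begin{equation}
S=\frac{1}{16\pi G_*}\int\!\sqrt{-g}\,\bigl[R-2(\partial\vartheta)^2\bigr]d^4y-\sum_A\int m_A(\vartheta)\,d\tau_A .
\end{equation}
Let $\alpha_A$ and $\beta_A$ be the first and second derivatives of $\ln m_A(\vartheta)$ at the asymptotic value $\vartheta=0$. In terms of the parameters $G$, $\alpha$, $\zeta$, $\Ss_\pm$, $\gb$, $\bb_A$, and $\db_A$ of Refs.~\cite{mw,lang},
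\begin{gather}
G_*=G(1-\zeta),\qquad \G\equiv G\alpha=G_*(1+\alpha_1\alpha_2),\qquad G_*=\G(1+\gb/2),\nonumber\\
e_{1,2}\equiv\frac{\alpha_{1,2}}{\sqrt{1+\alpha_1\alpha_2}}=\sqrt\zeta\,(\Ss_+\pm\Ss_-),\qquad
e_1'\equiv\frac{\beta_1\alpha_2}{(1+\alpha_1\alpha_2)^{3/2}},\\
\gb=-2e_1e_2,\qquad \bb_1=\tfrac12e_1'e_2,\qquad \db_A=e_A^2(1+\gb/2),\nonumber
\end{gather}
and similarly with $1\leftrightarrow2$. Subscripts $\pm$ on $\bb$, $\db$, and the 2PN parameter $\bar\chi$ of MW denote half the sum and half the difference over the bodies.

The bodies are at $\mathbf y_A$ in harmonic coordinates. We write $\mathbf x=\mathbf y_1-\mathbf y_2=r\mathbf n$, $\mathbf v=\dot{\mathbf x}$, $\mathbf a=\dot{\mathbf v}$, and $\mathbf L=\mathbf x\times\mathbf v$, and define
\begin{gather}
m=m_1+m_2,\quad X_A=m_A/m,\quad \eta=X_1X_2,\quad \psi=X_1-X_2,\quad \mu=\eta m,\quad \kappa=\G m/r,\nonumber\\
\hat\beta=X_2\bb_1+X_1\bb_2,\qquad \hat\chi=X_2\bar\chi_1+X_1\bar\chi_2,\qquad \hat\delta=X_1\db_1+X_2\db_2 .
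\end{gather}
In the center-of-mass (CM) frame, $\mathbf y_A=\xi_A\mathbf x+\mathbf z$, with $\xi_1=X_2$ and $\xi_2=-X_1$. At 1PN order, $\mathbf z=\frac12\eta\psi(v^2-\kappa)\mathbf x$, as in GR. The mass dependence will appear through
\begin{equation}
c_k=\xi_1^k-\xi_2^k,\qquad c_{k+2}=-\psi c_{k+1}+\eta c_k,\qquad c_0=0,\quad c_1=1 .
\end{equation}

\subsection{Multipole moments}

At distance $R$ in the direction $\mathbf N$, the waveform is
\begin{equation}
h_{ij}^{\rm TT}=\frac{4G_*}{R}\sum_{\ell\ge2}\frac1{\ell!}\Bigl[N_{L-2}U_{ijL-2}-\frac{2\ell}{\ell+1}N_{aL-2}\,\epsilon_{ab(i}V_{j)bL-2}\Bigr]^{\rm TT}.
\label{eq:h}
\end{equation}
The radiative moments $U_L$ and $V_L$ are projections of the conserved source $\tau^{\mu\nu}$ of the relaxed field equations on regular solutions $k_{\mu\nu}$ of the linearized vacuum equations \cite{di}. To describe these solutions, take a complex null vector $\mathbf b$ and set
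\begin{equation}
H(\mathbf y)=(\mathbf b\cdot\mathbf y)^\ell,\qquad \mathbf w(\mathbf y)=(\mathbf b\cdot\mathbf y)^{\ell-1}\,\mathbf b\times\mathbf y .
\end{equation}
Write $k_{00}=2U$, $k_{0i}=A_i$, and $k_{ij}=2U\delta_{ij}+B_{ij}$. In the Regge-Wheeler gauge \cite{rwz}, the mass-type and current-type solutions begin as
\begin{subequations}\label{eq:kern}
\begin{align}
U&=(f+\lambda_Iy^2\ddot f)H, & \mathbf A&=\frac{4\dot f H}{\ell+1}\,\mathbf y, & B_{ij}&=O(\ddot f), & \lambda_I&=\frac{\ell+9}{2(\ell+1)(2\ell+3)},\\
U&=0, & \mathbf A&=(f+\lambda_Jy^2\ddot f)\mathbf w, & B_{ij}&=\frac{2\dot f\,y_{(i}w_{j)}}{\ell+2}, & \lambda_J&=\frac{\ell+4}{2(\ell+2)(2\ell+3)},
\end{align}
\end{subequations}
with $f(t)$ arbitrary. The near-zone part of $\frac12\int\tau^{\mu\nu}k_{\mu\nu}d^4y$ is $\int fI\,dt$ or $\int fJ\,dt$, where $I=I_Lb^L$ and $J=J_Lb^L$ are the source moments. The $\ell$th time derivatives of $I_L$ and $J_L$ are the leading terms of $U_L$ and $V_L$, and the radiation zone supplies the rest. As in Ref.~\cite{lang}, terms that depend on the radius separating the zones cancel and are dropped.

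By dimensional analysis, a radiation-zone or boundary term bilinear in moments of ranks $\ell_a$ and $\ell_b$ corrects a moment of rank $\ell$ at relative PN order
\begin{equation}
\tfrac12(\ell_a+\ell_b-\ell+3).
\label{eq:count}
\end{equation}
Here a current moment counts as one rank higher. Parity makes this order a half-integer, and trilinear terms start at 3PN order. The 1PN and 2PN terms of the moments therefore come from the near zone alone, and total divergences do not affect them.

\section{Calculation of the near-zone source}
\label{sec:near}

\subsection{Covariant Fokker action}

Place the binary in the background $\bar g=\eta_{\mu\nu}dy^\mu dy^\nu+k$. Add the gauge-fixing term $-(32\pi G_*)^{-1}\int\!\sqrt{-g}\,g_{\mu\nu}C^\mu C^\nu d^4y$, with $C^\mu=g^{\alpha\beta}(\Gamma^\mu_{\alpha\beta}-\bar\Gamma^\mu_{\alpha\beta})$, and eliminate the fields using time-symmetric Green functions. The resulting action is a covariant functional of the world lines and of $\bar g$. For $k=0$ it gives the conservative motion in harmonic coordinates.

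The part linear in $k$, evaluated on that motion, equals $\frac12\int\tau^{\mu\nu}k_{\mu\nu}d^4y$ up to a total divergence \cite{gr}. The gauge-fixing term does not contribute to it, because it is quadratic in $C^\mu$ and $C^\mu$ vanishes on shell.

The symbol $\Delta$ will denote a scalar-tensor quantity minus its GR counterpart with Newton's constant $\G$. The free-particle terms cancel in $\Delta S$. Through 2PN order in the moments, we need only the terms proportional to $m_1m_2$, $m_1^2m_2$, and $m_1m_2^2$.

\subsection{Terms linear in each mass}

Let $\sigma$ be the squared geodesic interval between points on the two world lines. Let $P=-\bar g(u_1,\Pi u_2)$, where $u_A$ are the four-velocities and $\Pi$ is parallel transport. Brackets $\av{\cdots}$ will denote the average along the segment joining the points.

To first order in a vacuum background, the scalar Green function is $\delta(\sigma)$ \cite{dewitt}. The trace-reversed metric perturbation obeys $\Box\bar h_{\mu\nu}+2R_{\mu\alpha\nu\beta}\bar h^{\alpha\beta}=-16\pi G_*T_{\mu\nu}$. Its Green function is $\delta(\sigma)$ times parallel propagators, plus a curvature term. This last term first matters at 2PN order, so it may be evaluated with the instantaneous fields $\bar h_A^{\mu\nu}=4G_*m_Au_A^\mu u_A^\nu/r_A$, where $r_A=|\mathbf y-\mathbf y_A|$. It adds
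\[
\frac{G_*m_1m_2}{\pi}\int\frac{\mathcal R\,d^3y}{r_1r_2}=-2G_*m_1m_2\,r\av{\mathcal R},\qquad
\mathcal R\equiv R_{\mu\alpha\nu\beta}u_1^\mu u_2^\alpha u_1^\nu u_2^\beta ,
\]
to the Lagrangian. We have used the two-center integral of Ref.~\cite{bdi}, which applies because $\mathcal R$ is harmonic at leading order.

The $\delta(\sigma)$ terms carry the factor $G_*(2P^2-1+\alpha_1\alpha_2)$. Since $\G-G_*=G_*\alpha_1\alpha_2=-\gb\G/2$, subtracting the GR action leaves
\begin{equation}
\Delta S_1=\gb\,\G m_1m_2\Bigl[\iint(P^2-1)\,\delta(\sigma)\,d\tau_1d\tau_2-\int r\av{\mathcal R}\,dt\Bigr].
\label{eq:S1}
\end{equation}

\subsection{Terms quadratic in one mass}

The $m_1^2m_2$ terms are the action of body 2 as a test body in the second-order field of body 1. The part containing $\beta_2$ is the square of the linear scalar field,
\begin{equation}
\Delta S_\beta=-\bb_2\G^2m_1^2m_2\int d\tau_2\Bigl[\int\delta(\sigma)\,d\tau_1\Bigr]^2 .
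\label{eq:Sbeta}
\end{equation}
The remainder $\Delta S'$ starts at 2PN order. By covariance, it can be found in a local frame of body 1, where body 2 has position $\boldsymbol\rho$ and velocity $\mathbf V$. Only the static background potential and the stationary gravitomagnetic potential matter there, since time derivatives cost a further PN order. We use the variables of Kol and Smolkin \cite{ks},
\begin{gather}
ds^2=-e^{2\nu}(dt-\mathcal A_id\rho^i)^2+e^{-2\nu}\gamma_{ij}d\rho^id\rho^j,\qquad \gamma_{ij}=\delta_{ij}+\varsigma_{ij},\\
L_{\rm field}=\frac1{16\pi G_*}\int\!\sqrt\gamma\,\Bigl[R(\gamma)-2\gamma^{ij}\partial_i\vec\Phi\cdot\partial_j\vec\Phi+\tfrac14e^{4\nu}\mathcal F_{ij}\mathcal F^{ij}\Bigr]d^3\rho ,
\end{gather}
with $\vec\Phi=(\nu,\vartheta)$ and $\mathcal F=d\mathcal A$. Body $A$ produces $\vec\Phi_A=-G_*m_A(1,\alpha_A)/r_A$. We abbreviate $M=G_*m_1$ and $\hat M^2=M^2(1+\alpha_1^2)$.

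\emph{Static background.} Take $\bar\nu=-U$ with $U$ harmonic, and hold both bodies at rest. The linear part of $U$ accounts for the acceleration of body 1. The nonlinear world-line couplings give
\[
-\tfrac12\G^2m_1^2m_2(1+2\bb_2)\,[1-2U(\mathbf y_1)-U(\mathbf y_2)]/\rho^2 .
\]
The $\bb_2$ part is contained in Eq.~\eqref{eq:Sbeta}, and the rest cancels against GR.

The other contribution is the exchange of $\varsigma_{ij}$. Let $\vec\Phi$ now denote only the field of the bodies, and let $\bar\varsigma_{ij}=\varsigma_{ij}-\frac12\delta_{ij}\varsigma_{kk}$. Then $C^i=\partial_j\bar\varsigma_{ij}+4\nu\,\partial_iU$, and the terms containing $\varsigma$ are
\begin{equation}
\frac1{16\pi G_*}\int\Bigl[-\tfrac14\partial_k\varsigma_{ij}\partial_k\bar\varsigma_{ij}+2\bar\varsigma_{ij}\bigl(\partial_i\vec\Phi\cdot\partial_j\vec\Phi+2\nu\,\partial_{ij}U\bigr)\Bigr]d^3\rho .
\end{equation}
Let $U_n$ be the part of $U$ of degree $n$ in $\boldsymbol\rho$. Only $n\ge2$ contributes. Body 1 generates
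\begin{equation}
\varsigma^{U}_{ij}=\frac{4M\rho}{n-1}\,\partial_{ij}U_n,\qquad
\varsigma^{11}_{ij}=-\frac{\hat M^2}{\rho^2}\Bigl(\delta_{ij}-\frac{\rho_i\rho_j}{\rho^2}\Bigr).
\end{equation}
Using $\nabla^2(U_n/\rho^2)=-2(2n-1)U_n/\rho^4$, the two $m_1^2m_2$ terms are
\begin{subequations}\label{eq:static}
\begin{align}
\frac1{4\pi G_*}\int\varsigma^U_{ij}\,\partial_i\vec\Phi_1\cdot\partial_j\vec\Phi_2\,d^3\rho&=-\frac{4n}{2n-1}\,M\G m_1m_2\frac{U_n}{\rho^2},\\
\frac1{4\pi G_*}\int\varsigma^{11}_{ij}\,\nu_2\,\partial_{ij}U_n\,d^3\rho&=-\frac{n(n-1)}{2(2n-1)}\,\hat M^2m_2\frac{U_n}{\rho^2}.
\end{align}
\end{subequations}

\emph{Gravitomagnetic background.} To second order, the unperturbed field of body 1 \cite{jnw} is $\nu=-M/\rho$, $\vartheta=\alpha_1\nu$, and $\varsigma=\varsigma^{11}$. A stationary odd-parity $\mathcal A_i$ satisfies $C^\mu=0$ automatically. For multipole order $n\ge1$, its radial function obeys
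\[
(e^{4\nu}\mathsf a')'=\frac{n(n+1)}{\rho^2-\hat M^2}\,e^{4\nu}\mathsf a .
\]
The series solution shows that the background field $\boldsymbol{\mathcal A}_n$, of degree $n$, is multiplied by
\begin{equation}
1+\frac{2(n+1)}{n}\frac M\rho+\frac{(n+1)(8M^2-n\hat M^2)}{2(2n-1)\rho^2}.
\label{eq:dress}
\end{equation}
The case $n=1$ describes rotation of the local frame. Apart from the term in Eq.~\eqref{eq:Sbeta}, body 2 couples to the resulting field through $m_2e^{-\G m_1/\rho}\boldsymbol{\mathcal A}\cdot\mathbf V$.

We now collect the $m_1^2$ terms from Eqs.~\eqref{eq:static} and \eqref{eq:dress} and subtract their GR values. Note that $\hat M^2=\G^2m_1^2(1+\Lambda_1)$, with $\Lambda_1=\gb+\gb^2/4+\db_1$. The part of the Lagrangian linear in the background is
\begin{gather}
\Delta L'=\frac{\G^2m_1^2m_2}{\rho^2}\sum_{n\ge1}\Bigl[-E_nU_n+\frac{n+1}{n}F_n\,\boldsymbol{\mathcal A}_n\cdot\mathbf V\Bigr],
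\label{eq:Lprime}\\
E_1=0,\qquad E_n=\frac{n[4\gb+(n-1)\Lambda_1]}{2(2n-1)}\ \ (n\ge2),\qquad
F_n=\frac{n(8\gb+2\gb^2-n\Lambda_1)}{2(2n-1)}-\gb .
\label{eq:EF}
\end{gather}

To return to the global frame, let $[n]$ label Taylor terms of degree $n$ about $\mathbf y_1$. A boost and a shift of the time coordinate give $\mathbf V=-\mathbf v$ and
\begin{equation}
U_n=U^{[n]}+\mathbf A^{[n]}\cdot\mathbf v_1-\frac1n\,\boldsymbol\rho\cdot\dot{\mathbf A}^{[n-1]},\qquad
\boldsymbol{\mathcal A}_n=\mathbf A^{[n]}-\frac{\nabla(\boldsymbol\rho\cdot\mathbf A^{[n]})}{n+1},
\label{eq:local}
\end{equation}
where the dot is taken along world line 1. Equations \eqref{eq:S1}, \eqref{eq:Sbeta}, and \eqref{eq:Lprime}, with the last two also taken with $1\leftrightarrow2$, make up $\Delta S$.

\section{Two-body moments}
\label{sec:two}

\subsection{Expansion of the exchange term}

Let $D=(\tau,\mathbf D)$ be the coordinate separation of the two points. Set $\dot y_A=(1,\mathbf v_A)$, $\partial_A=\dot y_A^\mu\partial_\mu$, and $\Gamma_A=(1-v_A^2)^{-1/2}$, and let $k_A$ be $k$ evaluated at body $A$. To first order, $\sigma=|\mathbf D|^2-\tau^2+\av{k(D,D)}$. Integrating the Christoffel symbols along the segment gives
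\begin{equation}
\delta\,\bar g(\dot y_1,\Pi\dot y_2)=\tfrac12(k_1+k_2)(\dot y_1,\dot y_2)+\tfrac12\Omega,\qquad
\Omega=\av{\partial_1k(\dot y_2,D)-\partial_2k(\dot y_1,D)} .
\end{equation}
The bracket in Eq.~\eqref{eq:S1} therefore varies by
\begin{align}
&\iint dt_1dt_2\Bigl\{\Bigl[k_1\Bigl(\dot y_1,\,\frac{(P^2+1)\Gamma_1}{2\Gamma_2}\dot y_1-P\dot y_2\Bigr)+(1\leftrightarrow2)\Bigr]\delta(\sigma)-P\,\Omega\,\delta(\sigma)\nonumber\\
&\hspace{5em}+\frac{P^2-1}{\Gamma_1\Gamma_2}\av{k(D,D)}\,\delta'(\sigma)\Bigr\}-\int r\av{\mathcal R}\,dt .
\label{eq:var}
\end{align}
We call these the endpoint, transport, interval, and curvature terms. To the accuracy needed, the $k_1$ factor is
\[
U\,\mathbf v\cdot(3\mathbf v_1+\mathbf v_2)+\mathbf A\cdot\bigl[(1+\tfrac12v^2)\mathbf v+(v_1^2-v_2^2)\mathbf v_1\bigr]+B(\mathbf v_1,\mathbf v).
\]

For a point a fraction $\lambda$ of the way from body 2 to body 1, we integrate over its own time $t$ and over $\tau$. Thus $t_1=t+(1-\lambda)\tau$ and $t_2=t-\lambda\tau$. The $\tau$ integral follows from
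\begin{equation}
\delta(|\mathbf D|^2-\tau^2)=\sum_j\frac{|\mathbf D|^{2j-1}}{(2j)!}\,\delta^{(2j)}(\tau)
\end{equation}
and its derivative with respect to $|\mathbf D|^2$.

In terms that are already of 2PN order, we may use Newtonian CM motion. Define $\xi=\lambda-X_1$, $u=-\psi-\xi$, and $q=\lambda(1-\lambda)=\eta+\xi u$. The position $\mathbf Y$ of the point and the separation are then
\begin{equation}
\mathbf Y=\xi\mathbf x+\tau q\mathbf v+\tfrac12\tau^2qu\,\mathbf a,\qquad
\mathbf D=\mathbf x+\tau u\mathbf v+\tfrac12\tau^2(u^2+\eta)\mathbf a .
\end{equation}
The relative velocity $\mathbf v(\tau)$ has the same expansion as $\mathbf D$, with one more time derivative on each vector. It follows that
\begin{equation}
\mathbf Y\times\mathbf D=-\eta\tau\mathbf L,\qquad
\mathbf D\times\mathbf v(\tau)=\Bigl(1-\frac{\eta\kappa\tau^2}{r^2}\Bigr)\mathbf L,\qquad
\mathbf v_1\times\mathbf v_2=\frac{\eta\kappa\tau}{r^2}\mathbf L ,
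\end{equation}
each through the order required. Every average reduces to $\av{\xi^k}=c_{k+1}/(k+1)$.

From now on, $H=H(\mathbf x)$ and $K=\mathbf w(\mathbf x)\cdot\mathbf v=(\mathbf b\cdot\mathbf x)^{\ell-1}\mathbf b\cdot\mathbf L$. A prime on $H$ or $K$ denotes $\mathbf v\cdot\partial/\partial\mathbf x$. Inserting Eq.~\eqref{eq:kern} into Eq.~\eqref{eq:var} gives a Lagrangian $\gb\mu\kappa(f\mathsf A+\dot f\mathsf B+\ddot f\mathsf C)$. Its contribution to the moment is
\begin{equation}
\Delta I_1\ \text{or}\ \Delta J_1=\gb\mu\Bigl[\kappa\mathsf A-\frac{d}{dt}(\kappa\mathsf B)+\frac{d^2}{dt^2}(\kappa\mathsf C)\Bigr].
\label{eq:ABC}
\end{equation}

For the mass type, the interval term is of higher order and $\mathsf C=0$. The endpoint, transport, and curvature terms give, in that order,
\begin{subequations}\label{eq:massAB}
\begin{align}
\mathsf A&=(2c_{\ell+1}-\psi c_\ell)v^2H+2\bigl\langle u\xi^{\ell-1}(\ell\kappa H-r\dot rH')-q\xi^{\ell-2}r^2H''\bigr\rangle+\av{\xi^{\ell-2}}r^2H'',\\
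\mathsf B&=4\av{\xi^\ell}r\dot rH+\av{\xi^\ell}\Bigl[2r\dot rH-\frac{4}{\ell+1}(r\dot rH+r^2H')\Bigr].
\end{align}
\end{subequations}
For the current type,
\begin{subequations}\label{eq:curAB}
\begin{align}
\mathsf A&=\frac{\ell+1}{\ell}\Bigl[c_\ell+\tfrac12\ell\eta\psi c_{\ell-1}(v^2-\kappa)\Bigr]K\nonumber\\
&\quad+\bigl[(\tfrac12c_\ell-\psi c_{\ell+1})v^2+\tfrac12\eta^2c_{\ell-2}(v^2-\dot r^2)-\eta(2c_\ell+\psi c_{\ell-1})\kappa\bigr]K\nonumber\\
&\quad+\tfrac12\bigl\langle\xi^{\ell-1}[v^2+u^2(v^2-\dot r^2)-(u^2+(2\ell+5)\eta)\kappa]-(\ell-1)u(q+2\eta)\xi^{\ell-2}\kappa\bigr\rangle K\nonumber\\
&\quad+\av{u(q+\eta)\xi^{\ell-2}}r\dot rK'+\tfrac12\av{q(q+2\eta)\xi^{\ell-3}}r^2K''-\eta\av{\xi^{\ell-1}}v^2K,\\
\mathsf B&=\frac{2c_{\ell+2}}{\ell+2}r\dot rK+\bigl\langle u\xi^\ell r\dot rK+q\xi^{\ell-1}r^2K'\bigr\rangle-\av{\xi^{\ell-1}}r^2K',\\
\mathsf C&=\lambda_Jc_{\ell+2}r^2K+\Bigl(\lambda_J+\frac1{\ell+2}\Bigr)\av{\xi^{\ell+1}}r^2K .
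\end{align}
\end{subequations}
The first line of $\mathsf A$ is the 1PN term, evaluated with the 1PN shift $\mathbf z$. The second line and the first terms of $\mathsf B$ and $\mathsf C$ come from the endpoints. The last term of $\mathsf A$ is the interval term, and the last term of $\mathsf B$ is the curvature term. All others come from transport. Negative powers of $\xi$ occur only in terms that vanish identically.

The derivatives in Eq.~\eqref{eq:ABC} are taken with the Newtonian rules
\begin{equation}
r\ddot r=v^2-\dot r^2-\kappa,\quad \dot H=H',\quad \dot H'=H''-\frac{\ell\kappa}{r^2}H,\quad \dot K=K',\quad \dot K'=K''-\frac{(\ell-1)\kappa}{r^2}K .
\end{equation}

\subsection{Remaining contributions}

Define $C_n=\binom\ell n(-1)^nX_2^{\ell-n}$. For the mass type, Eq.~\eqref{eq:local} gives $U_n=fC_nH$. For the current type it gives
\[
U_n=f\,\frac{\ell+1}{\ell}X_2C_nK,\qquad \boldsymbol{\mathcal A}_n\cdot\mathbf V=-f\,\frac{\ell+1}{\ell}\frac{n}{n+1}C_nK .
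\]
In Eq.~\eqref{eq:Sbeta}, the fractional change of each $d\tau_A$ is $-f\xi_A^\ell H$ or $-f\xi_A^{\ell+1}K$. In the current case, the change of $\sigma$ adds $-f\eta\av{\xi^{\ell-1}}K$ to the fractional change of the inner integral. Hence
\begin{subequations}\label{eq:G2}
\begin{align}
\Delta I_2&=\mu\kappa^2H\Bigl\{X_1\Bigl[\bb_2(2\xi_1^\ell+\xi_2^\ell)-\sum_{n=1}^\ell C_nE_n\Bigr]+(-1)^\ell(1\leftrightarrow2)\Bigr\},\\
\Delta J_2&=\mu\kappa^2K\Bigl\{X_1\Bigl[\bb_2\Bigl(2\xi_1^{\ell+1}+\xi_2^{\ell+1}+\frac{2\eta c_\ell}{\ell}\Bigr)-\frac{\ell+1}{\ell}\sum_{n=1}^\ell C_n(X_2E_n+F_n)\Bigr]-(-1)^\ell(1\leftrightarrow2)\Bigr\}.
\end{align}
\end{subequations}
The exchange $1\leftrightarrow2$ acts on $X_A$, $\bb_A$, and $\Lambda_A$, including the $X_A$ inside $\xi_A$ and $c_\ell$.

The published GR moments have had their accelerations eliminated with the GR equations of motion. This must be corrected. Before that elimination, Eq.~\eqref{eq:kern} gives the 1PN mass moment
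\begin{equation}
I=\sum_Am_A\Bigl\{\Bigl(1+\tfrac32v_A^2-\frac{\G m_B}{r}\Bigr)H_A+\lambda_I\frac{d^2}{dt^2}(y_A^2H_A)-\frac4{\ell+1}\frac d{dt}(\mathbf y_A\cdot\mathbf v_AH_A)\Bigr\},
\label{eq:1PN}
\end{equation}
where $B\neq A$ and $H_A=H(\mathbf y_A)$. The accelerations in the 1PN current moment occur in
\[
\sum_Am_A\Bigl\{\lambda_J\frac{d^2}{dt^2}(y_A^2K_A)-\frac1{\ell+2}\frac d{dt}(\mathbf y_A\cdot\mathbf v_AK_A)\Bigr\},\qquad K_A=\mathbf w(\mathbf y_A)\cdot\mathbf v_A .
\]
The 1PN accelerations of MW differ from those of GR by
\[
\Delta\mathbf a_A=\xi_A\frac\kappa r\,(\Theta\mathbf n+2\gb\dot r\mathbf v),\qquad \Theta=-\gb v^2+2(\gb+\hat\beta)\kappa .
\]
Substitution yields
\begin{subequations}\label{eq:acc}
\begin{align}
\Delta I_a&=\frac{\mu\kappa c_{\ell+1}}{2\ell+3}\Bigl\{\Bigl[\frac{\ell-6}{2}\Theta-\frac{2(7\ell+3)}{\ell+1}\gb\dot r^2\Bigr]H+\frac{\ell+9}{\ell+1}\gb r\dot rH'\Bigr\},\\
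\Delta J_a&=\mu\kappa c_{\ell+2}\Bigl\{\lambda_J\bigl[(\ell+1)\Theta+2\gb(v^2+3\dot r^2-\kappa)\bigr]K+6\lambda_J\gb r\dot rK'-\frac{\Theta+4\gb\dot r^2}{\ell+2}K\Bigr\}.
\end{align}
\end{subequations}

Finally, the CM moves. For $\ell=1$, the sum of Eqs.~\eqref{eq:ABC}, \eqref{eq:G2}, and \eqref{eq:acc} is the change in the mass dipole, which must equal $-m\,\mathbf b\cdot\Delta\mathbf z$. Therefore
\begin{equation}
\Delta\mathbf z=z_1\mathbf x+z_2\mathbf v,\qquad z_1=\eta\kappa\bigl[\psi\gb(\tfrac32v^2+\kappa)+2\eta\bb_-\kappa\bigr],\qquad z_2=-\eta\psi\gb\kappa r\dot r .
\end{equation}
Its effect on the Newtonian moments is
\begin{equation}
\Delta I_z=\mu c_{\ell-2}(\ell z_1H+z_2H'),\qquad
\Delta J_z=\mu c_{\ell-1}\bigl\{[(\ell+1)z_1+\dot z_2]K+z_2K'\bigr\}.
\label{eq:cm}
\end{equation}

\subsection{Final two-body moments}

For every $\ell\ge2$, the CM moments through relative 2PN order are
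\begin{equation}
I=I^{\rm GR}+\Delta I_1+\Delta I_2+\Delta I_a+\Delta I_z,\qquad
J=J^{\rm GR}+\Delta J_1+\Delta J_2+\Delta J_a+\Delta J_z .
\label{eq:all}
\end{equation}
Here $I^{\rm GR}$ and $J^{\rm GR}$ are the conservative GR functions of $\mathbf x$ and $\mathbf v$ in harmonic coordinates, with Newton's constant $\G$. Those needed below are listed in Sec.~III\,B of Ref.~\cite{mai}.

At 1PN order, $\Delta I=0$ and $\Delta J=(1+1/\ell)\gb\mu\kappa c_\ell K$. Three moments are needed to 2PN order:
\begin{subequations}\label{eq:low}
\begin{align}
\Delta I_{ij}&=\mu\gb\kappa\Bigl\{\Bigl[\Bigl(\frac{109}{63}-\frac{130\eta}{21}\Bigr)v^2-\frac{4}{63}(1-3\eta)\dot r^2-\Bigl(\frac{19}{21}+\frac{30\eta}{7}\Bigr)\kappa\Bigr]x^{\langle ij\rangle}\nonumber\\
&\qquad-\Bigl(\frac{116}{63}-\frac{158\eta}{21}\Bigr)r\dot r\,x^{\langle i}v^{j\rangle}+\Bigl(\frac{20}{9}-\frac{8\eta}{3}\Bigr)r^2v^{\langle ij\rangle}\Bigr\}+\mu\kappa^2\mathcal I_2\,x^{\langle ij\rangle},\\
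\Delta I_{ijk}&=-\mu\psi\gb\kappa\Bigl\{\Bigl[\Bigl(\frac{23}{12}-\frac{28\eta}{3}\Bigr)v^2-\frac{1-2\eta}{12}\dot r^2-\Bigl(\frac{17}{15}+\frac{19\eta}{3}\Bigr)\kappa\Bigr]x^{\langle ijk\rangle}\nonumber\\
&\qquad-\Bigl(\frac52-10\eta\Bigr)r\dot r\,x^{\langle ij}v^{k\rangle}+\Bigl(\frac72-3\eta\Bigr)r^2x^{\langle i}v^{jk\rangle}\Bigr\}+\mu\kappa^2\mathcal I_3\,x^{\langle ijk\rangle},\\
\Delta J_{ij}&=-\mu\psi\gb\kappa\Bigl\{\Bigl[\frac32+\Bigl(\frac{65}{42}-\frac{111\eta}{14}\Bigr)v^2-\Bigl(\frac1{84}+\frac{8\eta}{7}\Bigr)\dot r^2+\Bigl(\frac{47}{42}-\frac{46\eta}{7}\Bigr)\kappa\Bigr]x^{\langle i}L^{j\rangle}\nonumber\\
&\qquad+\Bigl(\frac{20}{21}+\frac{13\eta}{14}\Bigr)r\dot r\,v^{\langle i}L^{j\rangle}\Bigr\}+\mu\kappa^2\mathcal J_2\,x^{\langle i}L^{j\rangle},
\end{align}
\end{subequations}
where
\begin{subequations}
\begin{align}
\mathcal I_2&=-\tfrac1{12}\gb^2-\tfrac13\hat\delta+\eta(\bb_++\psi\bb_-)+\tfrac17(3-2\eta)\hat\beta,\\
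\mathcal I_3&=\psi\bigl[\tfrac3{20}\gb^2+\tfrac35\db_+-\tfrac23(1+\eta)\bb_+\bigr]+(\tfrac35-2\eta)\db_-+\tfrac23(1-6\eta+14\eta^2)\bb_-,\\
\mathcal J_2&=\psi\bigl[\hat\delta-\tfrac34\gb^2-\tfrac17(8+5\eta)\bb_+\bigr]+\tfrac17(8-41\eta+64\eta^2)\bb_- .
\end{align}
\end{subequations}
The mass quadrupole is the STF form of Lang's result. The 2PN terms of the other two moments are new.

\section{Radiation-zone integrals and radiation reaction}
\label{sec:rad}

\subsection{Scalar moments}

Outside the source, the linear scalar field is
\[
\vartheta=-\sqrt{G_*\G}\,\sum_\ell\frac{(-1)^\ell}{\ell!}\,\partial_L\frac{Q_L(t-y)}{y}.
\]
Through 1PN order, $\vartheta$ obeys a flat wave equation with compact source, so that \cite{def92}
\begin{equation}
Q_L=\sum_Am_A\Bigl\{\Bigl[e_A\bigl(1-\tfrac12v_A^2\bigr)-(e_A+e_A')\frac{\G m_B}{r}\Bigr]y_A^{\langle L\rangle}+\frac{e_A}{2(2\ell+3)}\frac{d^2}{dt^2}\bigl(y_A^2y_A^{\langle L\rangle}\bigr)\Bigr\}.
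\end{equation}
Define
\begin{equation}
e_0=X_1e_1+X_2e_2,\quad d=e_1-e_2,\quad p_\ell=e_1\xi_1^{\ell-1}-e_2\xi_2^{\ell-1},\quad \bar p_\ell=\sum_A(e_A+e_A')\xi_A^\ell .
\end{equation}
In the CM frame, $Q_L=\mu p_\ell x^{\langle L\rangle}$ at leading order. We need three moments to 1PN order:
\begin{subequations}\label{eq:Q}
\begin{align}
Q&=me_0-\mu\bigl[\tfrac16p_2v^2+(\tfrac13p_2+\bar p_0)\kappa\bigr],\\
Q_i&=\mu\bigl[d+\tfrac12\psi e_0(v^2-\kappa)-\tfrac3{10}p_3(v^2+\kappa)-\bar p_1\kappa\bigr]x^i+\tfrac25\mu p_3r\dot rv^i,\\
Q_{ij}&=\mu\bigl[p_2+\eta\psi d(v^2-\kappa)-\tfrac12p_4v^2-\bar p_2\kappa\bigr]x^{\langle ij\rangle}+\frac{\mu p_4}{14}\frac{d^2}{dt^2}\bigl(r^2x^{\langle ij\rangle}\bigr).
\end{align}
\end{subequations}

\subsection{Scalar-scalar couplings}

At quadratic order, the source in the radiation zone is the GR source plus the scalar stress tensor, with no mixed term. The GR part produces the relations of Appendix \ref{app:gr}, with coupling $G_*$. We now compute the scalar part, $U^s_L$ and $V^s_L$.

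Consider two multipoles $a$ and $b$ with time dependence $e^{s_at}$ and $e^{s_bt}$. Choose units in which $s\equiv s_a+s_b=1$. Each field has the form $-\sqrt{G_*\G}\,Y_ae^{s_at}u_a(y)/y$, where
\begin{equation}
Y_a=\frac{Q_{L_a}\hat y^{L_a}}{\ell_a!},\qquad u_a=e^{-s_ay}\sum_{k=0}^{\ell_a}g^a_k\frac{s_a^{\ell_a-k}}{y^k},\qquad g_k^a=\frac{(\ell_a+k)!}{2^kk!(\ell_a-k)!}.
\end{equation}
Write $u_au_b=e^{-y}\sum_ka_ky^{-k}$, and let $\mathsf L=\ell(\ell+1)$, with $\mathsf L_a$ and $\mathsf L_b$ defined likewise. In this subsection, primes are radial derivatives, and $\av{\cdots}_\Omega$ is the average over the unit vector $\hat{\mathbf y}$.

The exact mass-type solution $k_{\mu\nu}$ derives from the Zerilli function \cite{rwz}
\[
Z=\frac{4(2\ell+1)!!}{(\ell+1)(\ell+2)}\,\Psi e^{-t},\qquad \Psi=y\,i_\ell(y),
\]
where $i_\ell$ is the modified spherical Bessel function. Its contraction with the scalar stress is
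\begin{equation}
\tfrac12k_{\mu\nu}T^{\mu\nu}=\frac{H(\hat{\mathbf y})}{8\pi G_*}\Bigl[\Bigl(2Z'+\frac{\mathsf LZ}{y}\Bigr)\dot\vartheta^2+y\ddot Z(\dot\vartheta^2+\vartheta'^2)-2(y\dot Z)'\dot\vartheta\vartheta'\Bigr].
\label{eq:coup}
\end{equation}

Two boundary terms need attention. The first arises at the edge of the near zone, because the standard source moments use the de Donder gauge \cite{di}. The gauge vector relating the two forms of $k$ begins at order $y^{\ell+2}$. The boundary term from an irregular multipole $\ell_a$ and a regular one $\ell_b$ then scales at least as $y^{\ell+1+\ell_b-\ell_a}$. This power is positive by the triangle inequality, so there is no finite part.

The second arises at infinity, where $k$ must be brought to a radiation gauge. The $t$ and $y$ components of the gauge vector are $\frac12(1+y)ZH$ and $-\frac12yZH$. They add the surface term $(8\pi G_*)^{-1}y^2Z\oint H\dot\vartheta^2d\Omega$.

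Integrating Eq.~\eqref{eq:coup} by parts and using $u_a''=(s_a^2+\mathsf L_a/y^2)u_a$ reduces the radial integrand to
\[
\Psi\bigl[\Upsilon u_au_b/y-2s_as_b(u_au_b)'\bigr],\qquad \Upsilon=\mathsf Ls_as_b-s_a\mathsf L_b-s_b\mathsf L_a .
\]
Dropping boundary-dependent terms amounts to analytic continuation in $k$ of
\begin{equation}
W_k=\int_0^\infty\Psi e^{-y}y^{-k}dy=\frac{2^{k-2}\,\Gamma(k-1)\,\Gamma(\ell+2-k)}{\Gamma(\ell+k)} .
\end{equation}
The poles at $k=0$ and $k=1$ cancel and leave $-\frac12(\mathsf L+1)s_as_ba_0$. The integration by parts contributes $\frac12a_0[(\mathsf L+2)s_as_b-1-s_a\mathsf L_b-s_b\mathsf L_a]$ at infinity, and the gauge surface term contributes $\frac12s_as_ba_0$. Altogether,
\begin{align}
U^s_Lb^L&=\frac{2\G(2\ell+1)!!}{(\ell+1)(\ell+2)}\sum_{a,b}\av{HY_aY_b}_\Omega\,s^{\ell_a+\ell_b+1}\Bigl\{a_0\bigl[s_as_b-\tfrac12(1+s_a\mathsf L_b+s_b\mathsf L_a)\bigr]\nonumber\\
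&\qquad+\sum_{k\ge2}W_k\bigl[(\Upsilon+2(k-1)s_as_b)a_{k-1}+2s_as_ba_k\bigr]\Bigr\}.
\label{eq:Us}
\end{align}
The sum is over ordered pairs, and the prefactor restores the powers of $s$.

For the current type, $\frac12k_{\mu\nu}T^{\mu\nu}$ is
\[
-\frac{(2\ell+1)!!\,e^{-t}}{4\pi G_*(\ell+2)}\,\mathbf w(\hat{\mathbf y})\cdot\nabla\vartheta\,\Bigl[\frac{(y\Psi)'}{y}\dot\vartheta+\Psi\vartheta'\Bigr].
\]
The angular integral is antisymmetric in $a$ and $b$, and there is no surface term at infinity. One integration by parts gives
\begin{align}
V^s_Lb^L&=-\frac{\G(2\ell+1)!!}{\ell+2}\sum_{a,b}\av{Y_b\,\mathbf w\cdot\nabla Y_a}_\Omega\,s^{\ell_a+\ell_b+1}\nonumber\\
&\qquad\times\sum_{j,k}W_{j+k+2}\,g_j^ag_k^b\,s_a^{\ell_a-j}s_b^{\ell_b-k}\bigl[(j+1)s_b-(k+1)s_a\bigr].
\label{eq:Vs}
\end{align}

By Eq.~\eqref{eq:count}, we need Eq.~\eqref{eq:Us} for $\ell_a+\ell_b=\ell$ or $\ell+2$, and Eq.~\eqref{eq:Vs} for $\ell_a+\ell_b=\ell+1$. In these cases the integrations by parts leave no finite term at small $y$. The singular weights $W_{\ell+2}$ and $W_{\ell+3}$ have equal coefficients, because $g^a_{\ell_a-1}=g^a_{\ell_a}$. Their sum is finite,
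\begin{equation}
W_{\ell+2}+W_{\ell+3}=-\frac{1}{(2\ell+2)(2\ell-1)!!}.
\end{equation}
No logarithm survives, so these couplings produce no new tails. The only nonpolynomial term is $s_a^{\ell_a+1}s_b^{\ell_b+1}/s$ in Eq.~\eqref{eq:Us}, which is a memory integral.

In the time domain, each coupling is
\begin{equation}
\G\,\mathcal N\Bigl[\varepsilon\int_{-\infty}^tQ_{L_a}^{(\ell_a+1)}Q_{L_b}^{(\ell_b+1)}dt'+\sum_{j=0}^{\ell_a+\ell_b+1}t_j\,Q_{L_a}^{(j)}Q_{L_b}^{(\ell_a+\ell_b+1-j)}\Bigr],
\label{eq:time}
\end{equation}
with $\varepsilon=1$ for $U_L$ and $\varepsilon=0$ for $V_L$. Table \ref{tab} gives the coefficients. For $\ell\ge3$ there is also a monopole coupling, in which $Q$ may be treated as constant. Setting $s_a=\ell_a=0$ in Eq.~\eqref{eq:Us} gives
\begin{equation}
U_L^s\supset-\frac{2\G}{(\ell+1)(\ell+2)}\,Q\,Q_L^{(\ell+1)} .
\label{eq:mono}
\end{equation}

\begin{table}
\caption{Coefficients in Eq.~\eqref{eq:time}. The first factor of each product is $Q_{L_a}$. The third column is the coefficient of that product in the angular average of Eq.~\eqref{eq:Us} or \eqref{eq:Vs}. The first row, the $t_0$ term of the second, and the rows for $U_{ijk}$ and $V_{ij}$ are contained in Ref.~\cite{lang}.}
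\label{tab}
\begin{ruledtabular}
\begin{tabular}{lllll}
Moment & Product & Average & $\mathcal N$ & $t_0,t_1,\dots$\\ \hline
$U_{ij}$ & $Q_{\langle i}Q_{j\rangle}$ & $2/15$ & $1/3$ & $-1,\ -1,\ 0,\ 0$\\
$U_{ij}$ & $Q\,Q_{ij}$ & $1/15$ & $1/3$ & $-1/2,\ -1/2,\ -5/2,\ -3/2$\\
$U_{ij}$ & $Q_{a\langle i}Q_{j\rangle a}$ & $2/105$ & $1/21$ & $3,\ 2,\ -1,\ 0,\ 0,\ 0$\\
$U_{ij}$ & $Q_aQ_{ija}$ & $1/105$ & $1/21$ & $1/3,\ -1/2,\ -1/2,\ 37/6,\ 35/2,\ 10$\\
$U_{ijk}$ & $Q_{\langle i}Q_{jk\rangle}$ & $1/35$ & $3/5$ & $-1/3,\ -1/2,\ -1/2,\ -7/6,\ -1/2$\\
$U_{ijkl}$ & $Q_{\langle i}Q_{jkl\rangle}$ & $4/945$ & $8/15$ & $-1/4,\ -1/2,\ -1/2,\ -2,\ -7/4,\ -1/2$\\
$U_{ijkl}$ & $Q_{\langle ij}Q_{kl\rangle}$ & $2/315$ & $2/5$ & $-1/2,\ -3/2,\ -1,\ 0,\ 0,\ 0$\\
$V_{ij}$ & $\epsilon_{ab\langle i}Q_{|a|}Q_{j\rangle b}$ & $-1/15$ & $1/12$ & $-1,\ 0,\ 0,\ 4,\ 3$\\
$V_{ijk}$ & $\epsilon_{ab\langle i}Q_{|a|}Q_{jk\rangle b}$ & $-1/105$ & $1/30$ & $-1,\ 0,\ 0,\ 10,\ 15,\ 6$\\
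$V_{ijk}$ & $\epsilon_{ab\langle i}Q_{j|a|}Q_{k\rangle b}$ & $-2/105$ & $1/30$ & $0,\ 0,\ 0,\ 0,\ 5,\ 3$
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Radiation reaction in the source moments}

The time-antisymmetric part of the near-zone scalar field is
\begin{equation}
\vartheta_{\rm odd}=\sqrt{G_*\G}\,\bigl(\dot Q-\tfrac13y^iQ_i^{(3)}\bigr).
\end{equation}
It gives body $A$ the 1.5PN acceleration $\frac13\G e_AQ_i^{(3)}$. Summing the forces and integrating twice gives the CM shift $\mathbf z=\frac13\G\mu e_0d\,\mathbf v$, in agreement with Ref.~\cite{lang}. At relative 1.5PN order, this shift is the only change in the source moments:
\begin{equation}
I\supset\tfrac13\G\mu^2e_0d\,c_{\ell-2}H',\qquad J\supset\tfrac13\G\mu^2e_0d\,c_{\ell-1}K' .
\label{eq:15}
\end{equation}

At relative 2.5PN order we need only $I_{ij}$. Scalar gradients cancel from $\tau^{00}+\tau^{ii}$ at leading order, so $\vartheta_{\rm odd}$ enters the field terms only at 3.5PN order. The 2.5PN part of $\mathbf z$ multiplies the vanishing Newtonian dipole. Four contributions remain.

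(i) The time-antisymmetric metric is spatially constant at this order. It is fixed by $\int\tau^{ab}d^3y=\frac12\ddot q_{ab}$, with $q_{ab}=\sum_Am_Ay_A^ay_A^b$. This identity still holds when the scalar stress is included. The GR term \cite{b96} therefore carries over as $-\frac17G_*q_{ab}^{(3)}\sum_Am_A\partial_{ab}(y_A^2H_A)$.

(ii) The masses change by $m_A\alpha_A\vartheta_{\rm odd}$. This adds $\G\dot QQ_{ij}-\frac23\G\mu^2dp_3\kappa\dot r\,x^{\langle ij\rangle}/r$.

(iii) The reaction accelerations enter Eq.~\eqref{eq:1PN}. For $\ell=2$, expanding the derivatives turns its 1PN terms into
\begin{align*}
\sum_Am_A\Bigl\{&\Bigl(\tfrac{29}{42}v_A^2-\frac{\G m_B}{r}-\tfrac{17}{21}\mathbf y_A\cdot\mathbf a_A\Bigr)y_A^{\langle ij\rangle}-\tfrac47\mathbf y_A\cdot\mathbf v_A\,y_A^{\langle i}v_A^{j\rangle}\\
&+\tfrac{11}{21}y_A^2\bigl(v_A^{\langle ij\rangle}+y_A^{\langle i}a_A^{j\rangle}\bigr)\Bigr\}.
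\end{align*}
The reaction accelerations then give $-\frac1{63}\G\mu^2dp_3\kappa\,(11x^{\langle i}v^{j\rangle}+\dot rx^{\langle ij\rangle}/r)$.

(iv) The 1.5PN shift acts on the positions and velocities in these 1PN terms. It also multiplies the 1PN shift in the Newtonian term. This gives the terms proportional to $\psi e_0$ below.

The sum is
\begin{align}
I_{ij}^{2.5}&=\tfrac{24}{7}\Bigl(1+\frac\gb2\Bigr)\mu\eta\kappa^2\bigl(2rx^{\langle i}v^{j\rangle}-\dot rx^{\langle ij\rangle}\bigr)+\G\dot QQ_{ij}-\frac{\mu\eta\kappa^2dp_3}{63}\bigl(11rx^{\langle i}v^{j\rangle}+43\dot rx^{\langle ij\rangle}\bigr)\nonumber\\
&\quad+\frac{\mu\eta\kappa\psi e_0d}{63}\bigl[(4v^2+8\kappa)rx^{\langle i}v^{j\rangle}+22\kappa\dot rx^{\langle ij\rangle}-10r^2\dot rv^{\langle ij\rangle}\bigr].
\label{eq:25}
\end{align}

\section{Results}
\label{sec:res}

\subsection{Final tensor waveform}

For a general orbit, the 2.5PN waveform is Eq.~\eqref{eq:h} with
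\begin{equation}
U_L=U_L^{\rm GR}[I,J]+U_L^s,\qquad V_L=V_L^{\rm GR}[I,J]+V_L^s .
\label{eq:final}
\end{equation}
The functionals $U^{\rm GR}_L$ and $V^{\rm GR}_L$ are given in Appendix \ref{app:gr}. Their arguments are the source moments \eqref{eq:all}, supplemented by Eqs.~\eqref{eq:15} and \eqref{eq:25}. The scalar terms are Eqs.~\eqref{eq:time} and \eqref{eq:mono}, with the 1PN moments \eqref{eq:Q} used in the first two rows of Table \ref{tab}. Time derivatives are taken with the 2.5PN equations of motion of MW.

The mass moment of rank $\ell\le7$ is needed to relative order $(7-\ell)/2$, and the current moment of rank $\ell\le6$ to relative order $(6-\ell)/2$. All of these have been supplied. Beyond this, Eqs.~\eqref{eq:all}, \eqref{eq:Us}, \eqref{eq:Vs}, and \eqref{eq:15} give the scalar-tensor modification of every tensor multipole through relative 2PN order.

\subsection{Circular orbits}

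Let $\omega$ be the orbital frequency and $x=(\G m\omega)^{2/3}$. The generalized Kepler law \cite{smb} is
\begin{align}
\kappa&=x\Bigl[1+\Bigl(1-\frac\eta3+k_1\Bigr)x+\Bigl(1-\frac{65\eta}{12}+k_2\Bigr)x^2\Bigr],\qquad k_1=\tfrac13(\gb+2\hat\beta),\nonumber\\
k_2&=\tfrac13(1-7\eta)\gb-\tfrac1{12}(1-2\eta)\gb^2+\tfrac23\hat\beta(2+\gb+2\hat\beta)-\tfrac13\eta(5\bb_++\psi\bb_-)\nonumber\\
&\quad+8\eta\bb_1\bb_2/\gb-\tfrac13\hat\delta+\tfrac23\eta\db_++\tfrac23\hat\chi-\tfrac43\eta\bar\chi_+ .
\end{align}
Put $\mathsf M=\zeta\Ss_-^2$ and $\mathsf N=\zeta\Ss_+\Ss_-$. The frequency drifts at the rate \cite{smb}
\begin{align}
\frac{\dot\omega}{\omega^2}&=4\eta x^{3/2}(\mathsf M+\delta_{\rm RR}x),\qquad \mathsf Z\equiv\frac{\mathsf M\hat\beta+\mathsf N(\bb_--\psi\bb_+)}{\gb},\nonumber\\
\delta_{\rm RR}&=\tfrac{24}5+2\gb-\mathsf M\bigl(\tfrac12+\tfrac76\eta-\tfrac23\gb+\tfrac83\hat\beta\bigr)+4\mathsf Z .
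\end{align}
Written in terms of $e_A$ and $e_A'$, both $\mathsf Z$ and $\bb_1\bb_2/\gb$ are polynomials, so they are regular at $\gb=0$.

We define the spin-weighted modes as in Ref.~\cite{bfis}. For $\mm>0$,
\begin{equation}
h_{\ell\mm}=\frac{2G_*\mu x}{R}\sqrt{\frac{16\pi}5}\,N_{\ell\mm}\,x^{(\ell-2+\epsilon)/2}\,e^{-i\mm\hat\varphi}\,\bigl(g_{\ell\mm}+\Delta_{\ell\mm}\bigr).
\end{equation}
Here $\epsilon=0$ for even $\ell+\mm$ and $\epsilon=1$ for odd $\ell+\mm$. The phase $\hat\varphi=\varphi-2G_*M_{\rm tot}\,\omega\ln(\omega/\omega_0)$ absorbs the tail logarithm, with $\varphi$ the orbital phase and $\omega_0$ chosen as in GR. The function $g_{\ell\mm}=\sum_ng^{(n)}_{\ell\mm}x^{n/2}$ is the GR series of Ref.~\cite{bfis}, with the constant $N_{\ell\mm}$ fixed so that $g^{(0)}_{\ell\mm}=c_{\ell-1+\epsilon}$. Every GR term of relative 1.5PN order is proportional to $G_*$, so we may write
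\begin{equation}
\Delta_{\ell\mm}=x\Delta^{(2)}_{\ell\mm}+x^{3/2}\Bigl(\frac\gb2g^{(3)}_{\ell\mm}+i\Delta^{(3)}_{\ell\mm}\Bigr)+x^2\Delta^{(4)}_{\ell\mm}+x^{5/2}\Delta^{(5)}_{\ell\mm}+\cdots .
\end{equation}
The terms that belong to the 2PN waveform were first reduced to modes in Ref.~\cite{smb}. We include them for completeness.

\emph{Integer orders.} We substitute the Kepler law into the moments, with $r^2H''=(\ell-\mm^2)v^2H$ for a given mode. For all modes,
\begin{equation}
\Delta^{(2)}_{\ell\mm}=-\ell k_1c_{\ell-1}\quad(\epsilon=0),\qquad
\Delta^{(2)}_{\ell\mm}=(\ell+1)\Bigl(\frac\gb\ell-k_1\Bigr)c_\ell\quad(\epsilon=1).
\end{equation}
At the next order, Eq.~\eqref{eq:low} and the 1PN GR moments give
\begin{subequations}
\begin{align}
\Delta^{(4)}_{22}&=3k_1^2-2k_2+\Bigl(\frac{127}{21}-\frac{8\eta}7\Bigr)k_1-\Bigl(\frac{88}{63}+\frac{164\eta}{21}\Bigr)\gb+\mathcal I_2,\\
\Delta^{(4)}_{21}&=-\psi\Bigl[6k_1^2-3k_2+\Bigl(\frac{163}{28}+\frac{27\eta}7-3\gb\Bigr)k_1-\Bigl(\frac13+\frac{27\eta}2\Bigr)\gb\Bigr]+\mathcal J_2,\\
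\Delta^{(4)}_{33}&=-\psi\Bigl[6k_1^2-3k_2+\frac{29-5\eta}2k_1-\Bigl(\frac{163}{60}+\frac{38\eta}3\Bigr)\gb\Bigr]+\mathcal I_3,\\
\Delta^{(4)}_{31}&=-\psi\Bigl[6k_1^2-3k_2+\frac{47+65\eta}6k_1+\Bigl(\frac{39}{20}-\frac{50\eta}3\Bigr)\gb\Bigr]+\mathcal I_3 .
\end{align}
\end{subequations}
The last three are new.

\emph{Relative 1.5PN order.} The frequency drift, the shift \eqref{eq:15}, and the monopole coupling contribute the first terms of
\begin{subequations}
\begin{align}
\Delta^{(3)}_{\ell\mm}&=-\frac{\ell(\ell+3)}{6\mm}\eta d^2c_{\ell-1}-\frac\mm3\eta e_0d\,c_{\ell-2}+\frac{2\mm e_0p_\ell}{(\ell+1)(\ell+2)}+\eta T_{\ell\mm} &&(\epsilon=0),\\
\Delta^{(3)}_{\ell\mm}&=-\frac{\ell(\ell+1)}{6\mm}\eta d^2c_\ell-\frac\mm3\eta e_0d\,c_{\ell-1}+\eta T_{\ell\mm} &&(\epsilon=1).
\end{align}
\end{subequations}
The last terms follow from Table \ref{tab} by splitting each $Q_L$ into orbital harmonics:
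\begin{gather*}
T_{22}=\tfrac18d^2,\qquad T_{21}=dp_2,\qquad T_{33}=\tfrac{23}{90}dp_2,\qquad T_{31}=-\tfrac{11}{10}dp_2,\\
T_{32}=\tfrac15p_2^2+\tfrac{27}{40}dp_3,\qquad T_{44}=\tfrac18p_2^2+\tfrac{473}{1920}dp_3,\qquad T_{42}=\tfrac15p_2^2-\tfrac1{24}dp_3 .
\end{gather*}
With $d^2=4\mathsf M$, $dp_3=2(1-2\eta)\mathsf M-2\psi\mathsf N$, and $p_2^2=dp_3-\gb/2$, the three new coefficients are
\begin{subequations}
\begin{align}
\Delta^{(3)}_{32}&=-\frac{\eta\gb}{10}-\eta\Bigl[\Bigl(\frac{11}{12}-\frac{19\eta}6\Bigr)\mathsf M+\frac5{12}\psi\mathsf N\Bigr],\\
\Delta^{(3)}_{44}&=-\Bigl(\frac2{15}-\frac{27\eta}{80}\Bigr)\gb-\eta\Bigl[\Bigl(\frac{139}{192}-\frac{25\eta}{32}\Bigr)\mathsf M-\frac{89}{64}\psi\mathsf N\Bigr],\\
\Delta^{(3)}_{42}&=-\Bigl(\frac1{15}-\frac\eta{10}\Bigr)\gb-\eta\Bigl[\Bigl(\frac{89}{12}-\frac{43\eta}2\Bigr)\mathsf M-\frac34\psi\mathsf N\Bigr].
\end{align}
\end{subequations}

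\emph{The dominant mode at 2.5PN order.} Let $\bar k=1-\eta/3+k_1$, and let $h_1=-\frac{107}{42}+\frac{55}{42}\eta-2k_1$ be the full 1PN coefficient of this mode. The real part of the $x^{5/2}$ coefficient comes from the tail. The imaginary part is
\begin{align}
\mathcal H&=-\tfrac{10}3\eta\delta_{\rm RR}+\eta d^2\bigl[\tfrac{20}{63}(1-3\eta)-\tfrac16h_1\bigr]\nonumber\\
&\quad-\bigl(\tfrac{48}7+\tfrac87\bigr)\eta(1+\gb/2)+\tfrac1{63}\eta d\,(11p_3-12\psi e_0)\nonumber\\
&\quad-\tfrac14\eta d\bigl(\bar kd+\tfrac35p_3+\bar p_1\bigr)-\tfrac13\bigl[e_0\bigl(2\bar kp_2+\tfrac{11}{14}p_4+\bar p_2\bigr)+\eta p_2\bigl(\tfrac12p_2+\bar p_0\bigr)\bigr]\nonumber\\
&\quad+\tfrac4{21}\eta p_2^2+\tfrac{237}{280}\eta dp_3 .
\end{align}
The first line comes from the drift of $r$ and $\omega$ in $\ddot I_{ij}$. The second comes from Eq.~\eqref{eq:25} and from the quadratic terms of Appendix \ref{app:gr}, which supply the $\frac87$. The last two lines are the first four rows of Table \ref{tab}, in order. After simplification,
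\begin{align}
g^{(5)}_{22}+\Delta^{(5)}_{22}&=\pi(2+\gb)\Bigl(-\frac{107}{42}+\frac{17\eta}{21}-2k_1\Bigr)+i\mathcal H,\nonumber\\
\mathcal H&=-24\eta+\gb\Bigl(\frac{53}{84}+\frac\gb9-\frac{1409\eta}{126}\Bigr)-\frac29(3-\gb)\hat\beta\nonumber\\
&\quad+\eta\mathsf M\Bigl(\frac5{252}-\frac{73\eta}{126}-3\gb+\frac{22}3\hat\beta\Bigr)+\frac{47}{252}\eta\psi\mathsf N-6\eta\mathsf Z .
\label{eq:h22}
\end{align}

These formulas give every mode with $\mm\ne0$ through 2.5PN order. The zero-frequency part of $V_{ijk}$ multiplies the GR mode $h_{30}$ by $1+\frac59\gb-\frac5{48}dp_3$. The remaining modes with $\mm=0$ are the memory integrals contained in Eq.~\eqref{eq:final}. They depend on the history of the inspiral \cite{tny,db}, and we leave them in integral form.

\subsection{Discussion}

The new terms involve only $e_A$, $e_A'$, and the parameters of the MW equations of motion. No further derivative of the coupling function or of the sensitivities is needed at 2.5PN order.

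For two black holes, $m_A(\vartheta)$ is constant. Then $\G=G_*$, all $Q_L$ vanish, and Eq.~\eqref{eq:final} is the GR waveform.

If body 1 is a neutron star and body 2 is a black hole, then $e_2=e_1'=e_2'=0$, and $\gb$, $\bb_A$, $\bar\chi_A$, and $\db_2$ all vanish. Every remaining correction is a function of $e_1^2=\db_1$. Lang's observation that one parameter controls such systems thus extends to 2.5PN order, and to relative 2PN order in each multipole. For example, Eq.~\eqref{eq:h22} reduces to
\begin{equation}
\Delta^{(5)}_{22}=\frac{i\eta\,\db_1}{1008}\,(5-146\eta+47\psi).
\end{equation}
The tensor waveform of a mixed binary therefore still cannot separate Brans-Dicke theory from the more general class.

For equal masses, the modes with odd $\mm$ vanish in GR. Here they acquire the conservative amplitudes $\Delta^{(4)}_{21}=\bb_-/4$ and $\Delta^{(4)}_{33}=\Delta^{(4)}_{31}=\bb_-/4+\db_-/10$. These are a quarter cycle out of phase with the dissipative terms of the preceding order, and they measure different combinations of the bodies' parameters.

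Our result concerns the tensor waveform as a function of the orbit. It does not advance the scalar waveform or the long-term phasing, both of which require scalar moments at higher order. The next order of the tensor waveform will need the 3PN mass quadrupole and the first trilinear couplings.

\appendix

\section{General relativistic relations}
\label{app:gr}

To the accuracy required here, the GR functionals are \cite{abiq,mai}
\begin{align}
U_L^{\rm GR}&=I_L^{(\ell)}+2G_*M_{\rm tot}\int_0^\infty\Bigl[\ln\frac{\tau}{2\tau_0}+\kappa_\ell\Bigr]I_L^{(\ell+2)}(t-\tau)\,d\tau+G_*\mathcal U_L,\nonumber\\
V_L^{\rm GR}&=J_L^{(\ell)}+2G_*M_{\rm tot}\int_0^\infty\Bigl[\ln\frac{\tau}{2\tau_0}+\pi_\ell\Bigr]J_L^{(\ell+2)}(t-\tau)\,d\tau+G_*\mathcal V_L .
\end{align}
Here $M_{\rm tot}=m+\mu(v^2/2-\kappa)$, and $\tau_0$ fixes the origin of retarded time. The constants are $\kappa_2=11/12$, $\kappa_3=97/60$, $\kappa_4=59/30$, $\pi_2=7/6$, and $\pi_3=5/3$. With $J_i=\mu L_i$ and $W=\mu r\dot r/3$, the quadratic terms that contribute are
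\begin{align}
\mathcal U_{ij}&=-\tfrac27\int_{-\infty}^tI^{(3)}_{a\langle i}I^{(3)}_{j\rangle a}dt'+\tfrac17I^{(5)}_{a\langle i}I_{j\rangle a}-\tfrac57I^{(4)}_{a\langle i}I^{(1)}_{j\rangle a}-\tfrac27I^{(3)}_{a\langle i}I^{(2)}_{j\rangle a}\nonumber\\
&\quad+\tfrac13\epsilon_{ab\langle i}I^{(4)}_{j\rangle a}J_b+4\bigl[W^{(2)}I_{ij}-W^{(1)}I^{(1)}_{ij}\bigr]^{(2)},\nonumber\\
\mathcal U_{ijkl}&=\tfrac25\int_{-\infty}^tI^{(3)}_{\langle ij}I^{(3)}_{kl\rangle}dt'-\tfrac{21}5I^{(5)}_{\langle ij}I_{kl\rangle}-\tfrac{63}5I^{(4)}_{\langle ij}I^{(1)}_{kl\rangle}-\tfrac{102}5I^{(3)}_{\langle ij}I^{(2)}_{kl\rangle},\\
\mathcal V_{ijk}&=\tfrac1{10}\epsilon_{ab\langle i}I^{(5)}_{j|a|}I_{k\rangle b}-\tfrac12\epsilon_{ab\langle i}I^{(4)}_{j|a|}I^{(1)}_{k\rangle b}-2J_{\langle i}I^{(4)}_{jk\rangle}.\nonumber
\end{align}

\section{Checks}

\emph{Mass quadrupole.} Lang's two-body Epstein-Wagoner moments can be converted to STF form \cite{ww} using
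\[
I_{ij}=\bigl[I_{\rm EW}^{ij}+\tfrac1{21}\bigl(11I_{\rm EW}^{ijaa}-12I_{\rm EW}^{aija}+4I_{\rm EW}^{aaij}\bigr)+\cdots\bigr]^{\rm STF}.
\]
The omitted six-index terms are those of GR at this order. The result agrees with $\Delta I_{ij}$ in Eq.~\eqref{eq:low} term by term.

\emph{General relativity.} The method also applies to the full GR action. One adds the free-particle terms and the pure $\delta(\sigma)$ exchange, replaces $\gb$ by $2$ in Eq.~\eqref{eq:S1} and $\bb_A$ by $\frac12$ in Eq.~\eqref{eq:Sbeta}, and uses
\[
E_n=\frac{n(n+7)}{2(2n-1)},\qquad F_n=\frac{n(8-n)}{2(2n-1)}-2 .
\]
This reproduces the $\kappa v^2$, $\kappa\dot r^2$, and $\kappa r\dot r$ terms of the 2PN current quadrupole \cite{mai}. For circular orbits it reproduces the 2PN coefficient $\frac{13}9-\frac{4651}{252}\eta-\frac1{168}\eta^2$ of that moment, as well as the $\mm=3$ part of the 2PN octupole. It also gives the known value \cite{bfis}
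\[
g^{(4)}_{32}=-\tfrac{1451}{3960}-\tfrac{17387}{3960}\eta+\tfrac{5557}{220}\eta^2-\tfrac{5341}{1320}\eta^3 .
\]
These comparisons test the dependence of Eqs.~\eqref{eq:massAB} and \eqref{eq:curAB} on both $\ell$ and the mass ratio.

\emph{Test-mass limit.} Solving the time-dependent odd-parity equation on the static field of body 1 gives, for a circular orbit with angular momentum $L_z$,
\[
J_{ij}\propto L_z\,r\Bigl[1-\frac Mr-\Bigl(\frac3{28}+\frac{37M}{42r}\Bigr)\omega^2r^2+\frac{\omega^4r^4}{252}\Bigr].
\]
This agrees with $\Delta J_{ij}$ at $\eta=0$, including the terms in $\gb$, $\gb^2$, $\bb_2$, and $\db_1$.

\emph{Radiation zone.} The entries of Table \ref{tab} that enter the 2PN waveform agree with the sum of Lang's radiation-zone and surface terms. The others can be found in a second way. For two point charges and a TT wave $k_{ij}$, a Feynman parameter $\lambda$ reduces the time-antisymmetric part of $\int T^{ij}k_{ij}d^3y$ to
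\[
-\tfrac12\G m_Am_Be_Ae_B\int_0^1k_{ij}\,y_{AB}^iy_{AB}^j\Bigl(\frac{|\varpi|^3}{3}+\frac{|\varpi|^5y_{AB}^2}{30}+\cdots\Bigr)d\lambda .
\]
Here $\mathbf y_{AB}=\mathbf y_A-\mathbf y_B$, $\varpi=(1-\lambda)s_a-\lambda s_b$, and $k_{ij}$ is evaluated at $\lambda\mathbf y_A+(1-\lambda)\mathbf y_B$. The effect of $\vartheta_{\rm odd}$ on the bodies is already counted in the source moments and must be subtracted. We compared the remainder with each new row of the table at two or more values of $s_a/s$ and found agreement.

\end{document}
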